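\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand\qedsymbol{\ensuremath{\blacksquare}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bj{\mathbf{1}}
\newcommand\Span[1]{\langle #1\rangle}
\newcommand\codim{\operatorname{codim}}
\newcommand\supp{\operatorname{supp}}
\newcommand\stir[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
\Large How Many Permutations Are Magic?
\normalsize
\vskip12pt
Claude. Autonomous unpublished manuscript
\vskip20pt
\end{center}

{\Small{\sc Abstract.}
A \emph{magic permutation} of a set system is an ordering of its points that results from sorting a magic labelling, that is, a labelling by distinct positive integers under which all the sets have one sum. Beck and Zaslavsky showed that the number of magic permutations is, up to sign, the constant term of the quasipolynomial that counts magic labellings. We determine this number asymptotically. For $n\times n$ magic squares it is $(2+o(1))\stir{n^2}{2n+2}$, where the brackets denote an unsigned Stirling number of the first kind. The same law, which involves only the numbers of points and of independent constraints, holds for semimagic and pandiagonal squares, for magic hypercubes of every fixed dimension, and for a general class of linear systems. We also disprove the conjecture that magic permutations are characterized by an antichain condition. It fails for squares of order $4$, and for large squares almost none of the permutations that satisfy the condition are magic.
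\par}

\section{Magic falls into order}\label{intro}

This paper counts the ways in which the entries of a magic square, or of one of its many relatives, can be ranked.

Take an $n\times n$ square of distinct positive integers in which the rows, the columns, and the two main diagonals have a common sum, and list its cells from the smallest entry to the largest. The list is a \emph{magic permutation}. Every square with the classical entries $1,\dots,n^2$ is its own ranking, but other entries give other rankings. Of the $16$ magic permutations of order $3$, only $8$ come from classical squares.

Magic permutations were introduced by Beck and Zaslavsky \cite{BZ}. Earlier enumerative work, such as Stanley's \cite{Stanley}, had allowed entries to repeat. Using inside-out polytopes \cite{IOP}, Beck and Zaslavsky proved that the number of squares with distinct entries is a quasipolynomial, whether the parameter is the magic sum or a bound on the entries. Its leading coefficient is a volume and is not affected by distinctness. For semimagic squares, where the diagonals are ignored, counting by the sum leads to the Birkhoff polytope, whose volume Canfield and McKay found asymptotically \cite{CM}. The constant term is a different matter. It is $\pm1$ when repetition is allowed, and under distinctness its absolute value is the number of magic permutations.

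Little was known about this number. For order $3$ it is $16$ in the magic case and $1296$ in the semimagic case \cite{BZ,SLS}, and the quasipolynomials for magic squares of order $4$ were found by computer \cite{BvH}. For the general case Beck and Zaslavsky conjectured a criterion \cite[Section 3.2]{BZ}: a permutation should be magic exactly when it makes no line dominate another, entry by entry.

Write $\stir dk$ for the number of permutations of $d$ objects that have $k$ cycles. We prove that the number of magic permutations of the $n\times n$ square is
$$
(2+o(1))\stir{n^2}{2n+2}\;=\;\left(\frac{(e+o(1))\log n}{2n}\right)^{2n}(n^2)!\,.
$$
This is one case of Theorem \ref{T:main}. For a wide class of systems with $d$ points and $r$ independent equations, the answer is $(2+o(1))\stir{d}{r+2}$. The class contains the magic hypercubes of any fixed dimension with any choice of diagonals, broken or not, and the complete graphs. The conjectured criterion turns out to be far too generous. It admits a proportion $n^{-o(n)}$ of all permutations of the square, whereas the magic ones form a proportion $n^{-(2+o(1))n}$ (Theorem \ref{T:antichain}). Example \ref{X:four} is a counterexample of order $4$.

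The closest earlier results concern equations in general position. Cover \cite{Cover} counted the orderings that occur in a generic subspace. Good and Tideman \cite{GT} met Stirling numbers in a related problem about rankings. Kabluchko, Vysotsky, and Zaporozhets \cite{KVZ} used the generic count to find the probability that the convex hull of a random bridge contains the origin. For special equations the generic count is only an upper bound, and the magic equations are very special. For instance, a proportion $e^{-(2+o(1))n}$ of all orderings begin with the cells of a permutation matrix, so that they are weakly realized by a nonconstant semimagic square. These degenerate orderings vastly outnumber the ones we want to count, and they cannot be treated as an error term. Our contribution is the matching lower bound.

We get it by passing from orderings to cycles. Section \ref{prelim} shows that a partition of the points into $r+2$ blocks contributes to the count whenever a certain $r\times(r+2)$ matrix has no vanishing maximal minor. Section \ref{magic} contains the main theorem and its examples. In Section \ref{cycles} we prove that the cycles of a random permutation almost always give such a matrix. There we adapt Karger's method of counting small cuts, Hal\'asz's anticoncentration inequality, and the swapping argument of Kahn, Koml\'os, and Szemer\'edi. Section \ref{antichains} treats the conjecture.

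\section{Regions and cycles make their entrance}\label{prelim}

Throughout, $s$ is a linear subspace of $\bbR^d$ that contains $\bj:=(1,\dots,1)$ and has codimension $r$, where $1\le r\le d-2$. A point $x$ \emph{realizes} the permutation $\sigma$ of $[d]:=\{1,\dots,d\}$ if $x_{\sigma1}<\dots<x_{\sigma d}$. Let
$$
R(s):=\text{the number of permutations realized by points of }s .
$$

The main source of subspaces is a \emph{covering clutter}, a family of pairwise incomparable nonempty sets, called \emph{lines}, with union $[d]$. Its \emph{magic subspace} consists of the vectors whose line sums are all equal. Our lines will always have equal size, so this subspace contains $\bj$. It is also rational. Hence any permutation it realizes is realized by a vector of positive integers, and $R(s)$ is the number of magic permutations.

Let $v_c$ be the orthogonal projection of the $c$th unit vector onto $s^\perp$, and put $v(B):=\sum_{c\in B}v_c$. Then $x\in s$ if and only if $\sum x_cv_c=0$. In particular $v([d])=0$. We call a partition of $[d]$ into $r+2$ blocks $B$ \emph{generic} if every $r$ of the vectors $v(B)$ are linearly independent. Let $G(s)$ be the number of permutations of $[d]$ whose cycles form a generic partition.

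The upper bound in the next lemma is the known one \cite{Cover,KVZ}. We prove both bounds together.

\begin{lem}\label{L:sandwich}
We have $\displaystyle 2G(s)\le R(s)\le 2\sum_{j\ge0}\stir{d}{r+2+2j}$.
\end{lem}

\begin{proof}
Suppose $s$ lies in no hyperplane $x_c=x_{c'}$. Then $R(s)$ is the number of regions into which these hyperplanes cut $s$. By Zaslavsky's theorem \cite{Z} it equals $\sum_u|\mu(s,u)|$, where $\mu$ is the M\"obius function of the lattice of intersections $u$. The values $\mu(s,u)$ sum to zero and their signs alternate with $\dim u$ \cite{Rota}. Therefore
\begin{equation}\label{E:even}
R(s)=2\sum_{\dim u\text{ even}}|\mu(s,u)| .
\end{equation}

For a partition $\pi$, let $u_\pi$ be the space of vectors that are constant on each block. Assume that
\begin{equation}\label{E:transv}
s+u_\pi=\bbR^d,\text{ and some point of $s\cap u_\pi$ has distinct values on the blocks.}
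\end{equation}
The equations $x_c=x_{c'}$ that hold on $s\cap u_\pi$ are then exactly those that hold on $u_\pi$. Since $s$ maps onto $\bbR^d/u_\pi$, restriction to $s$ creates no new linear relation among them. It follows that $s$ lies in no hyperplane $x_c=x_{c'}$, and that the interval below $s\cap u_\pi$ is the lattice of refinements of $\pi$. Thus
$$
|\mu(s,s\cap u_\pi)|=\prod_{B\in\pi}(|B|-1)!,
$$
which is the number of permutations with cycle partition $\pi$. Moreover $s\cap u_\pi$ has dimension $|\pi|-r$ and determines $\pi$.

A generic partition satisfies \eqref{E:transv}. Indeed, its vectors span $s^\perp$, so $s+u_\pi=\bbR^d$ and $\dim(s\cap u_\pi)=2$. If a point of $s\cap u_\pi$ has the same value on two blocks, subtracting that multiple of $\bj$ leaves a relation among the other $r$ vectors, so the point is constant. The lower bound now follows from \eqref{E:even}.

A permutation realized in $s$ is realized in all nearby subspaces. So for the upper bound we may perturb $s$, keeping $\bj$ in it, until $\dim(s\cap u_\pi)=\max(1,|\pi|-r)$ for every $\pi$. Then all partitions with at least $r+2$ blocks satisfy \eqref{E:transv}, the others give the flat $\Span{\bj}$, and \eqref{E:even} becomes the stated sum.
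\end{proof}

The number $\stir dk/(d-1)!$ is the elementary symmetric function $e_{k-1}(1,\frac12,\dots,\frac1{d-1})$. Since $ke_k\le e_1e_{k-1}$,
\begin{equation}\label{E:ratio}
\stir{d}{k+1}\le\frac{1+\log d}{k}\stir dk .
\end{equation}

We use Chernoff's bounds in the following forms. If each of $m$ trials succeeds with conditional probability at least $p$, then at most $pm/2$ succeed with probability at most $e^{-pm/8}$. The same bound holds for a sample without replacement from a population with a proportion at least $p$ of successes \cite{Hoeffding}. A binomial variable of mean at most $\nu$ exceeds $2\nu$ with probability at most $e^{-\nu/3}$. We also need the following case of an inequality of Kesten. The \emph{largest atom} of a random variable $Z$ is $\max_z\bbP(Z=z)$.

\begin{thm}[Kesten \cite{Kesten}]\label{T:kesten}
There is an absolute constant $C_0$ with the following property. If a real random variable takes finitely many values and has largest atom $p\le\frac12$, then the sum of $m$ independent copies of it has largest atom at most $C_0p/\sqrt m$.
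\end{thm}

By applying a generic linear functional one gets the same statement for random vectors.

\section{Magic permutations of squares, cubes, and covering clutters}\label{magic}

\subsection{The general law}

We need two conditions on $s$. The first says that the equations cannot be concentrated on a few points. Let $V:=s^\perp+\Span{\bj}$, and let $\supp U$ denote the union of the supports of the vectors in $U$. We call $s$ \emph{$\kappa$-balanced} if
$$
|\supp U|\ge\kappa\,\frac dr\,\dim U\qquad\text{for every subspace }U\subseteq V .
$$
The second says that the equations have few sparse solutions. We call $s$ \emph{$C$-tame} if, for every $M\ge1$, at most $(Cd/r)^M$ sets of size $M$ are supports of vectors in $s$.

\begin{thm}[Enumeration of magic permutations]\label{T:main}
Fix $\epsilon,\kappa>0$ and $C\ge1$. Suppose $s$ is $\kappa$-balanced and $d^\epsilon\le r\le d^{1-\epsilon}$. Then, as $d\to\infty$,
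\begin{equation}\label{E:rough}
R(s)=\left(\frac{(e+o(1))\log(d/r)}{r}\right)^{r}d!\,.
\end{equation}
If $s$ is also $C$-tame, then
\begin{equation}\label{E:sharp}
R(s)=\left(2+O\Big(\frac1{\log d}\Big)\right)\stir{d}{r+2}.
\end{equation}
Both estimates are uniform in $s$.
\end{thm}

\begin{proof}
Lemma \ref{L:sandwich} and \eqref{E:ratio} give the upper bound in \eqref{E:sharp}, without tameness. Lemma \ref{L:type} converts it into the upper bound in \eqref{E:rough}. For the lower bounds use $R(s)\ge2G(s)$. By Theorem \ref{T:generic} and Lemma \ref{L:type}, $G(s)$ is at least as large as an expression of the form \eqref{E:rough}, and in the tame case $G(s)\ge(1-O(1/\log d))\stir{d}{r+2}$.
\end{proof}

\subsection{Squares, cubes, and graphs}

Balance comes from symmetry, and the symmetry need only be present in a larger system.

\begin{lem}\label{L:symmetry}
Suppose $V\subseteq V'$, where the subspace $V'$ is invariant under a transitive group of coordinate permutations. Then $s$ is $\kappa$-balanced with $\kappa=r/\dim V'$.
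\end{lem}

\begin{proof}
Every diagonal entry of the orthogonal projection onto $V'$ equals $\dim V'/d$. For $U\subseteq V'$, the diagonal entries of the projection onto $U$ are no larger, and they vanish outside $\supp U$. Their sum is $\dim U$.
\end{proof}

Thus \eqref{E:rough} holds for every point-transitive covering clutter with lines of equal size and with $d^\epsilon\le r\le d^{1-\epsilon}$.

Now fix $q\ge2$ and take the points to be the cells of $\bbZ_n^q$. A \emph{toroidal line} is a coset of the cyclic subgroup generated by a nonzero vector in $\{0,1,-1\}^q$. A \emph{hypercube clutter} is any set of toroidal lines that includes all the axis-parallel ones.

\begin{lem}\label{L:cubes}
For large $n$, the magic subspace of every hypercube clutter satisfies all the hypotheses of Theorem \ref{T:main}, with $\epsilon,\kappa,C$ depending only on $q$.
\end{lem}

\begin{proof}
Let $V'$ be spanned by the indicator vectors of all toroidal lines. It contains $V$ and is invariant under translation. Also $d=n^q$ and $n^{q-1}-1\le r<\dim V'\le3^qn^{q-1}$. This gives the range of $r$ and, by Lemma \ref{L:symmetry}, balance.

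For tameness we show that there are at most $O(n)^M$ supports of size $M$. If $M\ge n^{q-1}$, then $\binom dM\le(en)^M$. If $M<n^{q-1}$, some line misses the support, so the magic sum is $0$. The support is then \emph{tight}: it is nonempty and no axis-parallel line meets it in exactly one cell. Join two cells if they lie on an axis-parallel line. The components of a tight set are tight, and there are fewer than $2^M$ ways to choose their sizes. So it suffices to count connected tight sets.

A graph of maximum degree $\Delta$ has at most $(e\Delta)^M$ connected $M$-sets through a given vertex. Hence there are at most $n^q(eqn)^M$ connected sets, which is enough when $M\ge\log n$.

Let $M<\log n$. By induction on the dimension, every nonempty slice of a tight set by a coordinate hyperplane has at least $2^{q-1}$ cells. So each coordinate takes at most $a:=\lfloor M/2^{q-1}\rfloor$ values, and there are at most $\binom na^q\binom{a^q}M$ tight sets. For $q\ge3$ this is at most $n^{3M/4}M^{qM}\le n^M$. For $q=2$ it is at most $(en/a)^M(ea^2/M)^M\le(e^2n)^M$.
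\end{proof}

\begin{exam}[Squares]\label{X:squares}
The codimension is $2n-2$ for semimagic squares and $2n$ for magic squares. The numbers of semimagic and of magic permutations are therefore asymptotic to
$$
2\stir{n^2}{2n}\qquad\text{and}\qquad 2\stir{n^2}{2n+2},
$$
respectively. For pandiagonal squares, $V$ is spanned over the complex numbers by the characters of $\bbZ_n^2$ that are trivial on a row, a column, or a diagonal through $0$. There are $4n-3$ of them for odd $n$ and $4n-4$ for even $n$. So the count is asymptotic to $2\stir{n^2}{4n-2}$ for odd $n$ and to $2\stir{n^2}{4n-3}$ for even $n$.
\end{exam}

\begin{exam}[Cubes and hypercubes]
With axis-parallel lines alone, $\dim V=n^q-(n-1)^q$, and the number of magic permutations is asymptotic to
$$
2\stir{n^q}{n^q-(n-1)^q+1}.
$$
One may add the space diagonals, or the diagonals of all coordinate sections, or all broken diagonals. Each further independent equation raises the lower index by one.
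\end{exam}

\begin{exam}[Complete graphs]
Let the points be the edges of $K_n$ and the lines its vertex stars, so that $r=n-1$. Balance follows from Lemma \ref{L:symmetry}. For $M\ge n/2$ there are only $O(n)^M$ sets of size $M$. A support of size $M<n/2$ has no vertex of degree one, so it spans at most $M$ vertices. There are at most $\binom nM\binom{M^2}M\le(e^2n)^M$ such supports. Hence the number of magic permutations of $K_n$ is asymptotic to $2\stir{n(n-1)/2}{n+1}$.
\end{exam}

\section{Random cycles do the trick}\label{cycles}

In this section $s$ is $\kappa$-balanced, $d^\epsilon\le r\le d^{1-\epsilon}$, and $d$ is large. Implied constants may depend on $\epsilon,\kappa,C$. A quantity is \emph{negligible} if it is $O(d^{-A})$ for every fixed $A$. Put
$$
\lambda:=\log d,\qquad b:=d/r,\qquad \ell:=\lceil\lambda^4\rceil,\qquad \tau:=\lceil r/\lambda^2\rceil,\qquad \delta:=\lambda^{-5}.
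$$
Both $b$ and $r$ are at least $d^\epsilon$, so they exceed every fixed power of $\lambda$. A cycle or block is \emph{short} if it has at most $\lambda^9$ points. Let $\Pi_a$ be the set of permutations of $[d]$ with exactly $r+2$ cycles, all of length at least $a$. Thus $|\Pi_1|=\stir d{r+2}$.

\begin{thm}[Genericity of random cycles]\label{T:generic}
All but a proportion $O(1/\lambda)$ of the members of $\Pi_\ell$ have a generic cycle partition. If $s$ is $C$-tame, the same is true of $\Pi_1$.
\end{thm}

We use balance in a geometric form. Evaluation at $v_1,\dots,v_d$ identifies the affine functions on $s^\perp$ with $V$. Those that vanish on an affine subspace of codimension $i$ form a space of dimension $i$. Therefore
\begin{equation}\label{E:miss}
\text{an affine subspace of codimension $i$ misses $v_c$ for at least $\kappa bi$ points $c$.}
\end{equation}
Here the empty set counts as having codimension $r+1$.

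\subsection{The lengths of the cycles}

\begin{lem}\label{L:type}
Let $a\in\{1,\ell\}$. Then $|\Pi_a|=\big((e+o(1))(\log b)/r\big)^r\,d!$. There is a number $\theta=\Theta(r/\lambda)$ such that all but a negligible proportion of the members of $\Pi_a$ have
\begin{enumerate}[\rm(i)]
\item at most $2\theta/j$ cycles of length $j$, for each $j\le\lambda^9$, and
\item at least $\tau+2$ cycles with length in $[\ell,2\ell]$, and at least $\tau+2$ of length at least $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k:=r+2$. There are $d!/(b_1\cdots b_k)$ permutations with an ordered list of cycles of lengths $b_1,\dots,b_k$. For $y\in[b,d]$ let $z:=1-1/y$ and $L:=\sum_{j\ge a}z^j/j$. Take independent variables $\xi_1,\dots,\xi_k$ with $\bbP(\xi_i=j)=z^j/(jL)$ for $j\ge a$. The cycle lengths of a random member of $\Pi_a$, in random order, are distributed as the $\xi_i$ conditioned on having sum $d$. Also
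\begin{equation}\label{E:boltz}
|\Pi_a|=\frac{d!}{k!}\,L^kz^{-d}\,\bbP\Big(\sum\xi_i=d\Big).
\end{equation}
We have $L=\log y+O(\log\lambda)$, $\bbE\xi_i=z^ay/L\sim y/L$, and $\bbE\xi_i^2\le y^2$. By continuity we can choose $y\in[b,d]$ so that
$$
(k-1)\,\bbE\xi_i+3y\sqrt k=d .
$$
Then $y/L\sim b$, whence $L\sim\log b$ and $y\sim b\log b$.

By Chebyshev's inequality, $d-\xi_1-\dots-\xi_{k-1}$ lies in $[y\sqrt k,\,5y\sqrt k]$ with probability at least $\frac34$. The variable $\xi_k$ takes any given integer value in this range with probability at least $e^{-10\sqrt k}/(dL)$. Hence $\bbP(\sum\xi_i=d)\ge e^{-11\sqrt k}$. Since $z^{-d}=e^{O(r/\lambda)}$, the estimate for $|\Pi_a|$ follows from \eqref{E:boltz}.

Put $\theta:=k/L$. We have $\bbP(\xi_i=j)\le1/(jL)$, and each of the two ranges in (ii) has probability at least $1/(4L)$. By Chernoff's bounds, the unconditioned variables violate (i) or (ii) with probability $e^{-\Omega(r/\lambda^{10})}$. This is still negligible after multiplication by $e^{11\sqrt k}$.
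\end{proof}

Given the lengths, the cycles form a \emph{random partition} with prescribed block sizes. That is, the points are placed uniformly at random in $d$ positions, and each block occupies a fixed set of positions.

\subsection{Short blocks}

The short blocks are the only possible source of an error as large as $1/\lambda$.

\begin{lem}\label{L:short}
Take a random partition whose block sizes satisfy Lemma \ref{L:type}{\rm(i)}. Suppose that all blocks have size at least $\ell$, or that $s$ is $C$-tame. Then the vectors $v(B)$ of the short blocks are linearly dependent with probability $O(1/\lambda)$.
\end{lem}

\begin{proof}
There are $O(\theta\log\lambda)=o(r)$ short blocks, and they hold $o(d)$ points. Fix a nonempty family $I$ of them, with $M$ points in all. Let $\mathcal D_I$ be the event that $\sum_{B\in I}y_Bv(B)=0$ for some $y$ with no zero coordinate. Put $M':=\min(M,\lfloor r/2\rfloor)$ and $\beta:=\kappa/128$. We claim that
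\begin{equation}\label{E:family}
\bbP(\mathcal D_I)\le2e^{-\beta M'}\qquad\text{if }|I|\le\beta M'.
\end{equation}

Choose $M'$ positions in the blocks of $I$ and pair them with $M'$ positions outside these blocks. Reveal the pairs in turn, and for a pair holding $c,c'$ form the difference $v_c-v_{c'}$. The earlier differences span a space of codimension at least $r/2$, and at most $r$ points have been used. By \eqref{E:miss}, the new difference is outside that span with conditional probability at least $\kappa/4$. So, except with probability $e^{-\kappa M'/32}$, we obtain $m\ge\kappa M'/8$ independent differences.

Condition on everything except the order within each of these $m$ pairs. The orders are independent fair bits $\omega_1,\dots,\omega_m\in\{0,1\}$. Applying functionals dual to the $m$ differences, we see that a relation $y$ must satisfy equations
$$
f_i(y)+\omega_i\,y_{B_i}=0\qquad(1\le i\le m),
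$$
where the linear forms $f_i$ and the blocks $B_i\in I$ are fixed by the conditioning. Impose these equations one at a time. As long as the solution space contains a vector with no zero coordinate, the next equation lowers its dimension with probability at least $\frac12$. On $\mathcal D_I$ this is the situation at every step, yet the dimension drops fewer than $|I|\le m/4$ times. That has probability at most $e^{-m/16}$, which proves \eqref{E:family}.

Put $\eta:=1/(6eC)$, taking $C=1$ if tameness is not assumed. There are $2^{o(r)}$ families, so by \eqref{E:family} those with $M>\eta r$ contribute a negligible amount. Now let $M\le\eta r$. If all blocks have size at least $\ell$, then \eqref{E:family} bounds the total by $\sum_{i\ge1}2d^ie^{-\beta i\ell}$, which is negligible.

Finally suppose $s$ is tame. On $\mathcal D_I$ the union of $I$, which is a uniformly random $M$-set, is the support of a vector in $s$. Thus $\bbP(\mathcal D_I)\le(Cb)^M/\binom dM\le(CM/r)^M$. With $\zeta:=M/(M+2\theta)$, the number of families with $M$ points is at most
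$$
\zeta^{-M}\prod_{j\ge1}(1+\zeta^j)^{2\theta/j}\le\zeta^{-M}(1-\zeta)^{-2\theta}\le\big(e(M+2\theta)/M\big)^M .
$$
The total is therefore at most
\begin{equation}\label{E:sum}
\sum_{1\le M\le\eta r}\big(eC(M+2\theta)/r\big)^M .
\end{equation}
A term with $M\le\theta$ is at most $(3eC\theta/r)^M$, and any other term is at most $2^{-M}$. So the sum is $O(1/\lambda)$.
\end{proof}

\subsection{Dispersal}

Let $W$ be a proper linear subspace of $s^\perp$. A set $T\subseteq[d]$ is \emph{$\gamma$-dispersed modulo $W$} if every affine hyperplane of $s^\perp/W$ misses the image of $v_c$ for at least $\gamma|T|$ points $c\in T$. This property persists when $W$ is enlarged. Balance alone gives only $\gamma=\kappa/r$. The next lemma shows that factoring out some short blocks improves this greatly.

\begin{lem}\label{L:disperse}
In a random partition, fix $\tau$ blocks with sizes in $[\ell,2\ell]$. Except with negligible probability, $[d]$ is $\delta$-dispersed modulo the span of their vectors.
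\end{lem}

\begin{proof}
Call $S\subseteq[d]$ a \emph{hole} if it is the set of all $c$ for which $v_c$ is missed by some one affine hyperplane. Put $w:=\kappa b$. Every hole has at least $w$ points. We first show that for $1\le j\le r/2$ there are at most $d^{4j}$ holes of size at most $jw$. The argument is Karger's random contraction \cite{KS}, which was carried over to linear codes in \cite{KPS}.

Start with the empty flat. Repeatedly choose a uniformly random point whose vector is outside the current flat and take the affine span, stopping at codimension $2j$. Fix a hole $S$ with $|S|\le jw$. By \eqref{E:miss}, the point chosen at codimension $i$ belongs to $S$ with probability at most $j/i$. So all choices avoid $S$ with probability at least
$$
\prod_{i=2j+1}^{r+1}(1-j/i)\ge(r+1)^{-2j}\ge d^{-2j}.
$$
If they do, the affine span of $\{v_c:c\notin S\}$ arises from the final flat by adjoining fewer than $2j$ points, and this span determines $S$. Thus one run avoids at most $d^{2j}$ holes, and the bound follows.

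Now fix a hole with $|S|\le\delta d$ and put $j:=\lceil|S|/w\rceil$, so that $j\le2|S|/w\le2\delta r/\kappa$. Reveal the $\tau$ blocks one at a time. They hold at most $2\ell\tau=o(d)$ points, and $\ell\delta=o(1)$. Each meets $S$ with conditional probability at most $\frac12$. While at least half of $S$ is unused, each meets $S$ exactly once with conditional probability at least $\ell|S|/(4d)$. The probability that they use half of $S$ is at most $2^{|S|}(2\ell\tau/d)^{|S|/2}\le e^{-|S|}$. Consequently, except with probability
$$
2^{-\tau}+e^{-\tau\ell|S|/(4d)}+e^{-|S|}=e^{-\Omega(j\lambda^2)},
$$
one block misses $S$ and another meets it exactly once. By the count of holes, this happens for all holes of size at most $\delta d$ simultaneously, except with negligible probability.

Suppose then that a nonzero linear functional $\phi$ vanishes on the $\tau$ block vectors and that $S:=\{c:\phi(v_c)\ne a\}$ has at most $\delta d$ points. The block that misses $S$ shows that $a=0$. The block that meets $S$ only in $c$ then shows that $\phi(v_c)=0$, a contradiction.
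\end{proof}

\begin{lem}\label{L:inherit}
Let $T$ be $\gamma$-dispersed modulo $W$, and put $D:=\codim W$. A uniformly random subset of $T$ of a given size at least $D\lambda^2/\gamma$ is $\gamma/2$-dispersed modulo $W$, except with negligible probability.
\end{lem}

\begin{proof}
The part of $T$ on a hyperplane of $s^\perp/W$ is determined by at most $D$ points that span it affinely. So there are at most $(d+1)^D$ sets to consider, and each fails with probability at most $e^{-D\lambda^2/8}$.
\end{proof}

\subsection{Long blocks}

A \emph{sample} from $T$ means $v_c$ for a uniformly random $c\in T$, and different samples are independent. The next lemma is a form of Hal\'asz's inequality \cite{Halasz}. For the use of H\"older's inequality compare \cite{FJZ}.

\begin{lem}\label{L:halasz}
Let $T$ be $\gamma$-dispersed modulo $W$. Let $j,h,m$ be positive integers with $j\le\codim W$ and $\gamma m\ge2jh$. Then a sum of $m$ samples from $T$ lies in a given coset of $W$ with probability at most $h^{-j/2}+e^{-\gamma m/8}$.
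\end{lem}

\begin{proof}
Work modulo $W$. Produce each sample by drawing two and keeping one of them at the toss of a coin. The difference of the two avoids any given proper subspace with probability at least $\gamma$. So, except with probability $e^{-\gamma m/8}$, we can choose greedily from the $m$ differences $h$ disjoint linearly independent families $F_1,\dots,F_h$ of size $j$.

Condition on everything but the coins belonging to these families. The chosen differences generate a group isomorphic to some $\bbZ^N$. By Fourier inversion and H\"older's inequality, the largest atom of the sum is at most
$$
\int_{[0,1]^N}\prod_{i=1}^h\prod_{u\in F_i}|\cos\pi\Span{x,u}|\,dx
\le\prod_{i=1}^h\bigg(\int_{[0,1]^N}\prod_{u\in F_i}|\cos\pi\Span{x,u}|^h\,dx\bigg)^{1/h}.
$$
For $u\in F_i$ the numbers $\Span{x,u}$ are independent and uniform modulo $1$. So the right side equals $\big(\int_0^1|\cos\pi x|^h\,dx\big)^j\le h^{-j/2}$.
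\end{proof}

Put $Q:=\lfloor b^{1/6}\rfloor$ and $J:=\lceil420/\epsilon\rceil$, so that $J$ is a constant and $Q^{-J/5}\le d^{-12}$. Suppose $T$ is $\lambda^{-6}$-dispersed modulo $W$. A sum of $m$ samples lies in a given coset of $W$ with probability at most $d^{-11}$ in each of the following cases:
\begin{equation}\label{E:cases}
m=\lfloor\lambda^9\rfloor\ \text{ and }\ \codim W\ge\lambda^2;\qquad\qquad m=Q\ \text{ and }\ \codim W\ge J .
\end{equation}
To see this, apply Lemma \ref{L:halasz} with $(j,h)=(\lfloor\lambda^2\rfloor,2)$ and $(j,h)=(J,\lfloor\sqrt Q\rfloor)$, respectively.

These bounds do not reach the last few blocks. For them we use the swapping argument of Kahn, Koml\'os, and Szemer\'edi \cite{KKS}; see also \cite{TV}.

\begin{lem}\label{L:swap}
Let $T$ be $\lambda^{-6}$-dispersed modulo a subspace $W_0$ of codimension $2J$. Let $Y_1,\dots,Y_{2J}$ be independent, each being a fixed vector plus a sum of $2Q^2$ samples from $T$. Then they are linearly dependent modulo $W_0$ with probability $O(d^{-10})$.
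\end{lem}

\begin{proof}
Work in $s^\perp/W_0$. Let $Z$ be the difference of two independent sums of $Q$ samples. For a proper subspace $W$ put $p(W):=\bbP(Z\in W)$. Lemma \ref{L:halasz} with $j=1$ gives $p(W)\le\frac12$, and \eqref{E:cases} gives $p(W)\le d^{-11}$ when $\dim W\le J$.

By the Cauchy--Schwarz inequality, $p(W)$ is the largest atom of $Z$ modulo $W$. Let $A,A'$ be independent sums of $Q^2$ samples. By the same inequality, the largest atom of $A+A'$ modulo $W$ is at most $\bbP(A-A'\in W)$. Since $A-A'$ is a sum of $Q$ independent copies of $Z$, Theorem \ref{T:kesten} yields
\begin{equation}\label{E:compare}
\bbP(Y_i\in W)\le\rho\,p(W),\qquad\text{where }\rho:=C_0/\sqrt Q .
\end{equation}

Let $P_W$ be the probability that the $Y_i$ span $W$. When they span a proper subspace, one of them lies in the span of the others. Conditioning on the others and using \eqref{E:compare}, we find that the subspaces with $p(W)\le d^{-10}$ contribute at most $2Jd^{-10}$ to $\sum P_W$.

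Now let $p(W)>d^{-10}$, and take copies $Z_1,\dots,Z_J$ of $Z$, independent of each other and of the $Y_i$. They are linearly independent members of $W$ with probability at least $(p(W)-d^{-11})^J\ge(p(W)/2)^J$. Suppose this happens and the $Y_i$ span $W$. Then for some set $I$ of fewer than $J$ indices, $W$ is spanned by the $Z$'s together with the $Y_i$ for $i\in I$, and the remaining $Y_i$ lie in $W$. By \eqref{E:compare},
$$
P_W\,\big(p(W)/2\big)^J\le\sum_I\bbP\big(Z_1,\dots,Z_J\text{ and }(Y_i)_{i\in I}\text{ span }W\big)\,\big(\rho\,p(W)\big)^J .
$$
Cancel $p(W)^J$ and sum over $W$. There are at most $4^J$ sets $I$, and for each the events on the right are disjoint. So these subspaces contribute at most $(8\rho)^J\le Q^{-J/5}\le d^{-12}$.
\end{proof}

We can now reveal the blocks in order of size. The supply of unused points shrinks as we go. It stays dispersed because the quotient in which we work shrinks as well.

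\begin{lem}\label{L:rank}
Take a random partition into $r+1$ blocks, of which at least $\tau$ have size in $[\ell,2\ell]$ and at least $\tau$ have size at least $b$. The probability that the vectors of the short blocks are independent, while the vectors of all the blocks fail to span $s^\perp$, is $O(d^{-10})$.
\end{lem}

\begin{proof}
List the points in random order and cut the list into blocks $B_1,\dots,B_{r+1}$ of nondecreasing size. Let $W_i$ be the span of $v(B_1),\dots,v(B_i)$, and put $T_i:=B_{i+1}\cup\dots\cup B_{r+1}$. Because the sizes are nondecreasing, $|T_i|\ge(r-i)b$. Call $i$ \emph{$\gamma$-good} if $\dim W_i=i$ and $T_i$ is $\gamma$-dispersed modulo $W_i$.

We shall twice replace drawing without replacement by independent sampling. Drawing $m$ points from $T$ without replacement is independent sampling conditioned on distinctness. If $m^2\le|T|$, the replacement therefore costs a factor of at most $2$.

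\emph{The start.} Let $i_0$ be the number of short blocks, so that $r-i_0\ge\tau-1$. These blocks hold at most $(r+1)\lambda^9\le\delta d/2$ points. By Lemma \ref{L:disperse}, it has negligible probability that their vectors are independent but $i_0$ is not $\delta/2$-good.

\emph{The middle.} Condition on $B_1,\dots,B_i$, where $i\ge i_0$ is $\gamma$-good, $\gamma\ge2\lambda^{-6}$, and $D:=r-i>2J$. Put
$$
D':=\max\big(2J,\lceil D/\sqrt b\,\rceil\big),\qquad i':=r-D'.
$$
We claim that $i'$ is $\gamma/2$-good except with probability $O(d^{-10})$.

Every final segment $T$ of the list with $T_{i'}\subseteq T\subseteq T_i$ is a uniformly random subset of $T_i$ of size at least $D'b\ge D\sqrt b$. By Lemma \ref{L:inherit}, all these segments are $\gamma/2$-dispersed modulo $W_i$, except with negligible probability.

Let $i<k\le i'$. If $r-k+1\ge\lambda^2$, put $m:=\lfloor\lambda^9\rfloor$. Otherwise $B_k$ is one of the $\tau$ largest blocks, and we put $m:=Q$. In both cases $m\le|B_k|$. Reveal the list as far as the last $m$ positions of $B_k$, leaving those positions hidden. This determines $W_{k-1}$, which has codimension at least $r-k+1>2J$, and the set $T$ of hidden points, which has at least $b\ge m^2$ members. If $T$ is $\gamma/2$-dispersed modulo $W_i$, it is so modulo $W_{k-1}$. Then by \eqref{E:cases} the conditional probability that $v(B_k)\in W_{k-1}$ is at most $2d^{-11}$. Summing over $k$ proves the claim.

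Since $b\ge d^\epsilon$, a bounded number of these steps takes us from $i_0$ to $i=r-2J$. Throughout them $\gamma=\Omega(\delta)$, so $\gamma\ge2\lambda^{-6}$.

\emph{The end.} Suppose $i=r-2J$ is $\gamma$-good. The blocks $B_{i+1},\dots,B_{r+1}$ have size at least $b$. Reveal all but $2Q^2$ points of each of $B_{i+1},\dots,B_r$. The hidden points, which include all of $B_{r+1}$, form a uniformly random subset $T\subseteq T_i$ of size at least $b$. By Lemma \ref{L:inherit}, it is $\lambda^{-6}$-dispersed modulo $W_i$, except with negligible probability. Since $(4JQ^2)^2\le b$, Lemma \ref{L:swap} applies at the cost of a factor $2$. So $v(B_{i+1}),\dots,v(B_r)$ are independent modulo $W_i$, except with probability $O(d^{-10})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Condition on cycle lengths that satisfy (i) and (ii) of Lemma \ref{L:type}. By Lemma \ref{L:short}, the vectors of the short cycles are independent except with probability $O(1/\lambda)$.

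Fix two of the $r+2$ blocks and merge them. The result is a random partition to which Lemma \ref{L:rank} applies. Its short blocks are unions of disjoint sets of short cycles, so their vectors are independent whenever those of the short cycles are. There are fewer than $d^2$ pairs to merge. Hence, except with probability $O(1/\lambda)+O(d^{-8})$, the vectors of every merged partition span $s^\perp$. They sum to zero, so the $r$ unmerged vectors already span. This says that the cycle partition is generic.
\end{proof}

\section{Antichains are not enough}\label{antichains}

Fix a permutation of the points. A line \emph{dominates} another of the same size if, for every $a$, its $a$th smallest point comes no earlier than the $a$th smallest point of the other. Two lines \emph{cross} if neither dominates the other. Distinct lines with equal sums must cross. The conjecture of Beck and Zaslavsky asserts the converse: if every two lines cross, so that the lines form an \emph{antichain}, then the permutation is magic. They verified it for magic and semimagic squares of order $3$.

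\begin{exam}[A counterexample of order 4]\label{X:four}
Rank the cells as follows.
$$
\begin{array}{|c|c|c|c|}
\hline 4&6&16&3\\ \hline 9&11&2&13\\ \hline 8&15&5&7\\ \hline 14&1&10&12\\ \hline
\end{array}
$$
In increasing order the rows, the columns, and the diagonals read
$$
\begin{array}{llll}
(3,4,6,16),&(2,9,11,13),&(5,7,8,15),&(1,10,12,14),\\
(4,8,9,14),&(1,6,11,15),&(2,5,10,16),&(3,7,12,13),\\
(4,5,11,12),&(2,3,14,15).
\end{array}
$$
Every two of them cross. In a semimagic square, the first two rows have the same total as the last two columns, so the upper left and lower right $2\times2$ blocks have equal sums. Here every cell of the first block ranks below the corresponding cell of the second. So the permutation is neither semimagic nor magic.
\end{exam}

The example also refutes the extensions of the conjecture in \cite{BZ} to total preorders and to positive linear forms with equal values. For large squares the failure is the rule.

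\begin{thm}[Enumeration of antichains]\label{T:antichain}
For magic or semimagic squares of order $n$, the number of permutations under which the lines form an antichain is $n^{-o(n)}(n^2)!$. Among them the magic, respectively semimagic, permutations form a proportion $n^{-(2+o(1))n}$.
\end{thm}

\begin{proof}
The second statement follows from the first and \eqref{E:rough}. For the first we need only a lower bound, and only in the magic case.

Fix $k\ge1$ and put $g:=\lceil n^{1/k}\rceil$. Implied constants may depend on $k$. Choose $n$ distinct vectors in $[g]^k$, and append to each a coordinate that brings its sum to $kg+1$. We get $n$ \emph{words} in $[kg]^{k+1}$, each of which is smaller than each other one in some coordinate.

We list the cells from the smallest to the largest. A \emph{round} is a run of $n$ places in the list holding one cell from each row and each column, and no cell of either diagonal. Our lists begin with $2k+6$ rounds and end with one more. For $a\le2k+6$, the $a$th smallest cell of a row or column is thus its cell in round $a$.

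Assign the words bijectively to the rows. In round $a\le k+1$, list the cells in weakly increasing order of the $a$th coordinates of the words of their rows. Then every two rows cross. In the next $k+1$ rounds do the same for the columns, with a second assignment of the words.

Cut $\bbZ_n$ into three arcs of nearly equal size, and let $\alpha(i)\in\{1,2,3\}$ be the number of the arc containing $i$. Put $\alpha'(j):=\alpha(j+\lfloor n/2\rfloor)$, so that $\alpha'(j)\ne\alpha(j)$ for large $n$. In the next two rounds use only cells $(i,j)$ with $\alpha(i)=\alpha(j)$, listed first by increasing and then by decreasing $\alpha(i)$. In the two rounds after that, do the same with cells satisfying $\alpha(i)=\alpha'(j)$. For any row $i$ and column $j$, the value $\alpha(i)$ differs from $\alpha(j)$ or from $\alpha'(j)$. So every row crosses every column.

The first and last rounds make every row and column cross both diagonals. List the cells outside the rounds in any order in which the first and last diagonal cells belong to the main diagonal alone. At least a fifth of all orders qualify, and then the diagonals cross each other.

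It remains to count. An $h\times h$ board with at most $f\le h/2$ forbidden cells in each row and column has at least $(h-f)!$ transversals, by the marriage theorem and M.~Hall's bound \cite{Hall}. The diagonals and the earlier rounds forbid $O(1)$ cells in each row and column. So the cells of each round can be chosen in at least $n!\,e^{-O(n)}$ ways. A set of $n$ cells can be sorted by a key with at most $u$ values in at least $n!/u^n$ ways. The two assignments of words can be chosen in $n!^2$ ways, and they can be read off from the list. The number of lists is therefore at least
$$
n!^2\,(kg)^{-2(k+1)n}\,\big(n!^2e^{-O(n)}\big)^{2k+7}\,\big(n^2-(2k+7)n\big)!\;\ge\;n^{-2n/k}\,e^{-O(n)}\,(n^2)!\,.
$$
As $k$ is arbitrary, the theorem follows.
\end{proof}

\section{Further orderings}\label{further}

For squares, a nonzero vector of the magic subspace has at least four nonzero entries when $n\ge4$. The sum \eqref{E:sum} then starts at $M=4$, so the proof gives the relative error $O(\log^{-4}n)$ in Example \ref{X:squares}. The first term comes from four fixed points at the corners of a rectangle.

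\begin{prob}
Is the relative error for squares really of order $\log^{-4}n$? More generally, what correction does \eqref{E:sharp} need for a balanced subspace that is not tame?
\end{prob}

Beck and Zaslavsky also treat magilatin labellings, in which only the labels on a common line must differ. There the constant term counts realizable acyclic orientations of the collinearity graph. The argument of Lemma \ref{L:sandwich} suggests replacing cycles by partitions into connected blocks, weighted by the M\"obius function of the graph. Such a partition is no longer uniform given its block sizes, so Section \ref{cycles} does not apply to it.

\begin{prob}
Find the asymptotic number of acyclic orientations that are realized by $n\times n$ magilatin squares.
\end{prob}

\end{document}
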